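\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\renewcommand\theenumi{\roman{enumi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\detrg}{\det R\Gamma}
\newcommand{\oJ}{{\overline J}}
\newcommand{\oP}{{\overline P}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tR}{{\tilde R}}
\newcommand{\cC}{{\mathcal C}}
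\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\frj}{{\mathfrak j}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}

\begin{document}

\title[Autoduality characterizes planar curves]{Autoduality of compactified Jacobians characterizes planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arinkin proved that the compactified Jacobians of a family of integral curves with planar singularities are Fourier--Mukai self-dual. We prove the converse: in the moduli stack of all integral projective curves, the planar locus is the largest open subset over which this duality exists. Near a non-planar curve with complete intersection singularities, the duality fails for every flat projective compactification of the Jacobians. The obstruction is a characteristic class, the second Chern character of the total space near its singular points.
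\end{abstract}

\maketitle

\section*{Introduction}

The Jacobian $J$ of a smooth projective curve is its own dual abelian variety. By Mukai's theorem \cite{Mukai}, the Poincar\'e bundle $P$ on $J\times J$ is therefore the kernel of an autoequivalence of the derived category of $J$.

When the curve $C$ is integral but singular, $J$ is replaced by the compactified Jacobian $\oJ$, and one would like to know for which $C$ the duality survives. Esteves, Gagn\'e, and Kleiman \cite{EGK} identified $J$ with the identity component of the Picard scheme of $\oJ$ when $C$ has only double points. Arinkin \cite{Ar1} extended this to all curves with planar singularities, and showed that $P$ embeds the derived category of $J$ into that of $\oJ$. In \cite{Ar2}, he extended $P$ to a Cohen--Macaulay sheaf $\oP$ on $\oJ\times\oJ$, flat over both factors, and proved that
\[
\FF:E\mapsto Rp_{2,*}(p_1^*E\otimes\oP)
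\]
is an equivalence. These results hold in families.

The planarity assumption is discussed in the introduction to \cite{Ar1}, where it is noted that $\oJ$ is reducible for all other curves (\cite{KK}). Reducibility by itself does not prevent duality: the fine compactified Jacobians of reducible planar curves are usually reducible, and they are self-dual by \cite{MRV}. It is thus conceivable that $\FF$ extends over a larger part of the moduli of curves, perhaps with a complex as its kernel, or after $\oJ$ is replaced by another compactification.

In this paper, we show that $\FF$ does not extend over any non-planar curve, even if the kernel is allowed to be an arbitrary complex. For curves with complete intersection singularities, no change of the flat projective compactification helps.

The reason is as follows. Let $X$ be the total space of the universal compactified Jacobian, and let $\Theta$ be the theta bundle. Over the planar locus, $X$ is smooth. We show that, up to classes from the base, the discriminant of $\FF(\Theta^k)$ is a non-zero multiple of $\ch_2(T_X)$ for large $k$. An equivalence preserves perfect complexes, so it can exist only if $\ch_2(T_X)$ vanishes near each singular point of $X$. This fails over the two most general non-planar singularities.

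\begin{remarks*}
(i) Like Arinkin's theorem, our converse is a statement about families. For one curve taken in isolation, we prove only that self-duality forces the embedding dimension to be at most three (Corollary~\ref{co:embdim}). We do not exclude an autoequivalence of a single $\oJ$ that fails to deform, nor a duality for a noncommutative modification of $\oJ$.

(ii) Characteristic classes on a punctured cone are a known source of invariants in local algebra; for cones over Grassmannians, see Kurano's paper \cite{Kurano}. Chern characters of Fourier transforms on compactified Jacobians of nodal curves are studied, for other purposes, in \cite{BMP}.
\end{remarks*}

\section{Main results}

We work over $\CC$. For a scheme $Y$ of finite type, $D(Y)$ is the unbounded derived category of quasi-coherent sheaves. Its compact objects are the perfect complexes, so every equivalence preserves them. Cohomology is singular cohomology with rational coefficients.

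Let $\cC\to B$ be a flat family of integral projective curves of arithmetic genus $g$, with a section $s$ in the smooth locus. We call the family \emph{versal} if $B$ is a scheme of finite type that is smooth over the moduli stack of all such curves. Every curve occurs in a versal family. Denote by $\pi:X\to B$ the relative compactified Jacobian (\cite{AK}); it parametrizes torsion-free sheaves of generic rank one and degree zero. Let $\cJ\subset X$ be the relative Jacobian. The line bundles $\Theta$ on $X$ and $P$ on $\cJ\times_BX$ have fibers
\begin{align*}
\Theta_F&=\detrg\bigl(F((g-1)s)\bigr)^{-1},\\
P_{(L,F)}&=\detrg(L\otimes F)\otimes\detrg(O_C)\otimes\detrg(L)^{-1}\otimes\detrg(F)^{-1}.
\end{align*}

Let $B^\circ\subset B$ be the open set of curves with planar singularities, and put $X^\circ=\pi^{-1}(B^\circ)$. By \cite[Theorems A and C]{Ar2}, $P$ extends to a maximal Cohen--Macaulay sheaf $\oP$ on $X^\circ\times_{B^\circ}X^\circ$. It is flat over both factors, and it defines an autoequivalence $\FF$ of $D(X^\circ)$, compatible with base change.

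\begin{definition*}
A \emph{Poincar\'e complex} for $\cC\to B$ is an object $K\in D(X\times_BX)$ such that
\begin{enumerate}
\item $K$ restricts to $P$ on $\cJ\times_BX$, and to $\oP$ over $B^\circ$;
\item for every $B'\to B$ of finite type, the pullback of $K$ is the kernel of an autoequivalence of $D(X\times_BB')$.
\end{enumerate}
\end{definition*}

Condition (ii) is used only when $B'=B$ or $B'$ is a point.

\begin{THEOREM}\label{th:main}
A versal family of integral projective curves admits a Poincar\'e complex if and only if all of its members have planar singularities.
\end{THEOREM}

For space curves and complete intersections, one explicit object fails to extend. Set
\[
\cE_k=\FF(\Theta^k)\in D(X^\circ).
\]

\begin{THEOREM}\label{th:perfect}
Suppose a versal family contains a non-planar curve $C$, and every singularity of $C$ either has embedding dimension at most three or is a complete intersection. Then for $k\gg0$, $\cE_k$ is not the restriction of a perfect complex on $X$. In particular, $\oP$ does not extend to a coherent sheaf on $X\times_BX$ that is flat over the second factor.
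\end{THEOREM}

In the case of complete intersections, the failure does not depend on the choice of compactification.

\begin{THEOREM}\label{th:models}
Suppose a versal family contains a non-planar curve with complete intersection singularities. Let $X'\to B$ be any flat projective morphism whose restriction to $B^\circ$ is identified with $X^\circ$. Then $\oP$ extends neither to the kernel of an autoequivalence of $D(X')$, nor to a coherent sheaf on $X'\times_BX'$ that is flat over the second factor.
\end{THEOREM}

A non-planar curve has genus at least two, so we assume $g\ge2$ from now on.

\section{Embedding dimension}

In this section, $C$ is a single integral projective curve, $\oJ$ is its compactified Jacobian, and $\zeta=[O_C]\in\oJ$.

\begin{lemma}\label{lm:gorenstein}
Suppose an autoequivalence of $D(\oJ)$ sends $O_\zeta$ to $O_\oJ$. Then $\oJ$ is Gorenstein of pure dimension $g$.
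\end{lemma}
\begin{proof}
Since $\oJ$ is smooth of dimension $g$ at $\zeta$, we have $\Hom(O_\zeta,E)^*\simeq\Hom(E,O_\zeta[g])$, functorially in a perfect complex $E$. Applying the equivalence, we obtain
\[
\Hom(E,O_\oJ[g])\simeq H^0(\oJ,E)^*\simeq\Hom(E,\omega^\bullet),
\]
where $\omega^\bullet$ is the dualizing complex. By the Yoneda lemma, this isomorphism comes from a morphism $O_\oJ[g]\to\omega^\bullet$. The morphism is invertible because perfect complexes generate $D(\oJ)$.
\end{proof}

\begin{proposition}\label{pp:embdim}
If $\oJ$ is Gorenstein of pure dimension $g$, then every point of $C$ has embedding dimension at most three.
\end{proposition}
\begin{proof}
Let $\Quot^n$ be the scheme of length $n$ quotients of the dualizing sheaf $\omega_C$. For $n\ge2g-1$, the Abel map $\Quot^n\to\oJ$ is smooth of relative dimension $n-g$ (\cite[Theorem 8.4]{AK}). Adding general smooth points to a quotient multiplies the germ of $\Quot^n$ by a smooth factor. Hence $\Quot^n$ is Gorenstein of pure dimension $n$ for all $n$. In particular, $Z=\Quot^1=\PP(\omega_C)$ is a Gorenstein curve.

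Suppose $x\in C$ has embedding dimension $e\ge4$. Let $z\in Z$ lie over $x$, and let $D\subset Z$ be a length two subscheme at $z$ that is not contained in the fiber. Then $D$ embeds in $C$, and it can be recovered from the quotient $\omega_C\to O_Z(1)|_D$. Since $\dim\Quot^2=2$, it follows that $\dim T_zZ\le3$. This has two consequences. First, $Z$ is a local complete intersection along the fiber, being Gorenstein of embedding codimension at most two (\cite[Corollary 21.20]{Eisenbud}). Second, $Z\to C$ is not an isomorphism over $x$. Since $\dim Z=1$, the stalk of $\omega_C$ at $x$ has exactly two generators.

Write the complete local ring at $x$ as $R=S/I$, where $S=\CC[[x_1,\dots,x_e]]$ and $I\subset\frm^2$. Write its canonical module as $\omega=S^2/N$, where $N\subset\frm S^2$. After completion, $Z$ is a subscheme of $\PP^1_S$, and its twisted ideal sheaf $I_Z(1)$ is generated by $N$. Let $E\subset Z$ be the closed fiber of $\PP^1_S$. Then $\cN=I_Z(1)\otimes O_E$ is a globally generated vector bundle of rank $e$, so
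\[
\cN=O_E^{a}\oplus\cN_+,\qquad a\le e,
\]
where $\cN_+(-1)$ is globally generated.

We claim that the natural map $\cN\to\frm/\frm^2\otimes O_E(1)$ kills $\cN_+$. Indeed, $\frm I_Z$ is a quotient of a sum of copies of $O(-1)$, so $H^1(\frm I_Z)=0$. Every section of $\cN(-1)$ therefore lifts to an element of $S$ that vanishes on $Z$. As $R$ is reduced, this element lies in $I\subset\frm^2$, which proves the claim.

Consequently, the image of $N$ in $\frm S^2/\frm^2S^2$ has dimension at most $a$, and
\[
m=\dim(\frm\omega/\frm^2\omega)\ge2e-a\ge e.
\]
Hyperplanes in $\frm\omega/\frm^2\omega$ give a copy of $\PP^{m-1}$ in $\Quot^3$, so $m\le4$. Thus $e=a=4$, and four elements of $N$ generate $I_Z(1)$.

Let $\omega'$ be the cokernel of the resulting map $S^4\to S^2$. Then $\PP(\omega')=Z$. Hence the surjection $\omega'\to\omega$ is an isomorphism away from the closed point, and the support of $\omega'$ has codimension three. The Buchsbaum--Rim complex
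\[
0\to S^2\to S^4\to S^4\to S^2
\]
is then a minimal free resolution of $\omega'$ (\cite[Section A2.6]{Eisenbud}). So $\omega'$ has depth one, which gives $\omega'=\omega$. But the minimal resolution of $\omega$ is dual to that of $R$, and its last term has rank one. This is a contradiction.
\end{proof}

\begin{corollary}\label{co:embdim}
If $P$ extends from $J\times\oJ$ to the kernel of an autoequivalence of $D(\oJ)$, then every point of $C$ has embedding dimension at most three.
\end{corollary}
\begin{proof}
The restriction of $P$ to $\{\zeta\}\times\oJ$ is trivial, so Lemma~\ref{lm:gorenstein} applies.
\end{proof}

\section{The transform of the theta bundle}

Let $\cM$ be the stack of integral curves of genus $g$ with planar singularities and a marked smooth point. We use the same notation $\cJ\subset X^\circ$ over $\cM$ and over $B^\circ$. Both the base and $X^\circ$ are smooth, and $\pi$ is flat with integral fibers (\cite{AIK}, \cite[Corollary B.2]{FGS}; see also \cite[Sections 3 and 4]{Ar1}).

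Outside of a subset of codimension two in the base, the curves have at most one node. Near a non-invertible sheaf on such a curve, $\pi$ has the form
\begin{equation}\label{eq:node}
(x,y,z,w)\mapsto(xy,w),
\end{equation}
where $z$ and $w$ stand for several coordinates. The non-invertible sheaves are given by $x=y=0$; denote the closure of this locus by $\Sigma\subset X^\circ$. Then $X^\circ-\cJ$ is the union of $\Sigma$ and a subset of codimension at least three. Over $\cM$, the locus $\Sigma$ is irreducible: the one-nodal curves form an irreducible stack, and over each of them the fiber of $\Sigma$ is the Jacobian of the normalization.

Let $\frj$ be the vector bundle on the base with fibers $H^1(C,O_C)$.

\begin{lemma}\label{lm:tangent}
For a versal family, $\ch_2(T_{X^\circ})=-[\Sigma]+\pi^*\ch_2(\frj\oplus T_{B^\circ})$ in $H^4(X^\circ)$.
\end{lemma}
\begin{proof}
Removing a subset of codimension three does not change $H^4$, so we may assume that $\pi$ is either smooth or of the form \eqref{eq:node} at each point. The kernel of $d\pi:T_{X^\circ}\to\pi^*T_{B^\circ}$ is reflexive and agrees with $\pi^*\frj$ on $\cJ$, so it equals $\pi^*\frj$. By \eqref{eq:node}, the cokernel is a line bundle on $\Sigma$.
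\end{proof}

For a perfect complex $E$, put $\End E=E\otimes E^\vee$. Set $\cV_k=R\pi_*\Theta^k$.

\begin{proposition}\label{pp:anomaly}
For every $k\ge1$, there is a rational number $c_k$ such that, over $\cM$,
\begin{equation}\label{eq:anomaly}
\ch_2(\End\cE_k)=c_k[\Sigma]+\pi^*\ch_2(\End\cV_k).
\end{equation}
Moreover, $c_k\ne0$ for $k\gg0$.
\end{proposition}
\begin{proof}
The kernel of $H^4(X^\circ)\to H^4(\cJ)$ is spanned by $[\Sigma]$. To prove \eqref{eq:anomaly}, we must show that the class
\[
\xi=\ch_2(\End\cE_k)-\pi^*\ch_2(\End\cV_k)
\]
vanishes on $\cJ$.

Let $\mu:\cJ\to\cJ$ be the map $L\mapsto L^{-k}$, and let $t_L$ denote translation by $L$. The definition of $P$ gives
\[
\Theta^k\otimes P_{L^{-k}}\simeq t_L^*\Theta^k.
\]
This holds in the family over $\cJ$, up to a line bundle pulled back from $\cJ$. Therefore $\mu^*(\cE_k|_\cJ)$ is a twist of $\pi^*\cV_k$ by a line bundle, and $\mu^*(\xi|_\cJ)=0$.

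It remains to see that $\mu^*$ is injective. Let $p:\cJ\to\cM$ be the projection. The map $\mu$ is \'etale, and it is a finite covering on each fiber of $p$. The trace endomorphism of $Rp_!\QQ$ is thus surjective, hence bijective, on the cohomology of every stalk. By Verdier duality, $\mu^*$ is an automorphism of $Rp_*\QQ$. This proves \eqref{eq:anomaly}.

To prove that $c_k\ne0$, take a K3 surface whose Picard group is generated by a curve of genus $g$, and a Lefschetz pencil in the corresponding linear system. We obtain a family $\cC_T\to T=\PP^1$ of integral curves with at most one node. A base point of the pencil gives a section. The surface $\cC_T$ is smooth, so by \eqref{eq:node} the compactified Jacobian $X_T$ is a smooth projective variety.

The group $\pi_1(X_T)$ is finite. Indeed, $X_T\to\PP^1$ has a section, so $\pi_1(X_T)$ is a quotient of the fundamental group of a smooth fiber, and hence is abelian. Also, $R^1\pi_*O=\frj$ by \cite{Ar1}, so
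\[
H^1(X_T,O)=H^0(T,\frj)=H^1(\cC_T,O)=0.
\]

Let $\cE$ be the pullback of $\cE_k$ to $X_T$. For $k\gg0$, it is a vector bundle of rank $k^g$, by Serre vanishing and the flatness of $\oP$. Its restriction to a smooth fiber is simple, because $\FF$ is an equivalence. The restriction becomes a sum of copies of one line bundle on the \'etale cover $\mu$, so it is slope polystable, and therefore slope stable.

Let $H$ be an ample class on $X_T$, and let $f$ be the class of a fiber. We have $(H+nf)^g=H^g+gnH^{g-1}f$, and the $H$-slopes of subsheaves of $\cE$ are bounded above. Hence $\cE$ is slope stable with respect to $H+nf$ for $n\gg0$.

Suppose $c_k=0$. Since $H^4(T)=0$, formula \eqref{eq:anomaly} gives $\ch_2(\End\cE)=0$. A stable bundle with this property is projectively flat (\cite{UY}, \cite[Theorem IV.4.7]{Kobayashi}). Thus $\PP(\cE)$ comes from an irreducible projective representation of $\pi_1(X_T)$ of dimension $k^g$. This requires $k^{2g}\le|\pi_1(X_T)|$, which fails for large $k$.
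\end{proof}

Now return to an arbitrary versal family. Let $F\in X$ be a point, not necessarily in $X^\circ$. We say that a class in $H^4(X^\circ)$ \emph{vanishes near $F$} if it restricts to zero on $U\cap X^\circ$ for some analytic neighborhood $U$ of $F$. Fix $k$ such that $c_k\ne0$.

\begin{corollary}\label{co:obstruction}
Suppose $B$ is smooth at $\pi(F)$, and $\cE_k$ extends to a perfect complex on a Zariski neighborhood of $F$. Then $[\Sigma]$ and $\ch_2(T_{X^\circ})$ vanish near $F$.
\end{corollary}
\begin{proof}
A perfect complex is locally a finite complex of free modules, so $\ch_2(\End\cE_k)$ vanishes near $F$. Any bounded coherent complex on $B^\circ$ extends to one on $B$, and the extension is perfect near $\pi(F)$. Hence the classes pulled back from the base in Lemma~\ref{lm:tangent} and Proposition~\ref{pp:anomaly} also vanish near $F$. Now use $c_k\ne0$.
\end{proof}

\section{Two singularities}

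By a \emph{triple point} we mean the singularity of the three coordinate axes in $\AAA^3$. By a \emph{quadruple point} we mean the singularity of four lines through the origin of $\AAA^3$, no three of them coplanar. The latter is the intersection of two quadric cones.

\begin{lemma}\label{lm:generic}
Let $C$ be as in Theorem~\ref{th:perfect}. Every versal family that contains $C$ also contains a curve whose only singularity is a triple point or a quadruple point. If $C$ is a local complete intersection, we can take a quadruple point. The base is smooth at these curves.
\end{lemma}
\begin{proof}
We use standard facts from deformation theory (\cite{Hartshorne}). Deformations of a reduced projective curve map smoothly onto those of its singular points. Deformations of a complete intersection are obtained by perturbing its equations, and deformations of a space curve by perturbing its Hilbert--Burch matrix. In both cases, there are no obstructions, and a general perturbation is smooth. So we may smooth all singularities except one non-planar point.

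Suppose this point is a complete intersection of embedding dimension $e\ge3$. Add general linear terms to $e-3$ of its $e-1$ equations, and general quadratic terms to the other two. Otherwise, the point is given by an $r\times(r+1)$ matrix with $r\ge2$ that vanishes at the origin. Add to it a small constant matrix of rank $r-2$ and general linear terms; the result is equivalent to a $2\times3$ matrix with general linear part.

The tangent cone now consists of $n=4$, respectively $n=3$, lines in general position. Let $\tR=\CC[[t]]^n$ be the normalization of the complete local ring $R$. For every $j\ge2$, the forms of degree $j$ in the coordinates span $t^j\tR/t^{j+1}\tR$. Hence
\begin{equation}\label{eq:ring}
R=\CC\oplus tV\oplus t^2\tR,
\end{equation}
where $V\subset\CC^n$ is the three-dimensional space of linear forms. So the singularity is isomorphic to its tangent cone.
\end{proof}

\begin{proposition}\label{pp:triple}
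Suppose a versal family contains a curve $C$ whose only singularity is a triple point. Then there is a point $F\in X$ over $C$ such that $[\Sigma]$ does not vanish near $F$.
\end{proposition}
\begin{proof}
Let $\nu:\tC\to C$ be the normalization. Choose a line bundle $G$ on $\tC$ with $\chi(G)=1-g$, and put $F=\nu_*G$. We construct an analytic family of deformations of $(C,F)$.

Attach a smooth rational curve $E$ to $\tC$ at the three preimages of the singular point. Smooth the three nodes of $\tC\cup E$ by plumbing, with local equations $x_iy_i=t_i$; here $x_i$ is a coordinate on $\tC$ and $y_i$ is a coordinate on $E$. This gives nodal curves $C'_t$ for small $t\in\CC^3$. Take a line bundle on this family that has large degree on $\tC$ and is trivial on $E$. Its positive powers have no higher cohomology, so their sections define a contraction $c:C'_t\to C_t$ onto a flat family with $C_0=C$. For $t\ne0$, the curve $C'_t$ is irreducible and $c$ is an isomorphism.

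Let $\Delta\subset\CC^6$ be a small polydisc with coordinates $u_i,v_i$, and set $t_i=u_iv_i$. Near the $i$-th node, consider the module with generators $e_i,f_i$ and relations
\[
y_ie_i=u_if_i,\qquad x_if_i=v_ie_i.
\]
It is the cokernel of a matrix factorization of $x_iy_i-u_iv_i$, so it is flat over $\Delta$ with torsion-free fibers. It is invertible except at $x_i=y_i=u_i=v_i=0$. It is freely generated by $e_i$ where $x_i\ne0$, and by $f_i$ where $y_i\ne0$. Using these generators, we glue the three modules to $G$ and to $O_E(-1)$ away from the nodes. We obtain a flat family $F'_{u,v}$ of sheaves on $C'_t$ with $F'_{0,0}=G\oplus O_E(-1)$. Rescaling $O_E(-1)$ and all the $f_i$ simultaneously shows that
\begin{equation}\label{eq:scaling}
F'_{\lambda u,\lambda^{-1}v}\simeq F'_{u,v}.
\end{equation}

We have $Rc_*F'_{0,0}=F$. After shrinking $\Delta$, the sheaves $c_*F'_{u,v}$ therefore form a flat family of torsion-free sheaves on the curves $C_t$. By versality, we get a holomorphic map $\phi:\Delta\to X$ with $\phi(0)=F$. By \eqref{eq:scaling}, $\phi$ is invariant under the circle $S^1$ acting with weight $1$ on the $u_i$ and weight $-1$ on the $v_i$.

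Let $\Delta^\circ\subset\Delta$ be the open set where $t\ne0$. It maps to $X^\circ$, and its complement has codimension three. Hence
\[
H^4_{S^1}(\Delta^\circ)=H^4_{S^1}(\Delta)=\QQ\,h^2,
\]
where $h$ is the equivariant parameter. The preimage of $\Sigma$ in $\Delta^\circ$ is the union of the three submanifolds $u_i=v_i=0$, and each of them has class $-h^2$. They occur in $\phi^*[\Sigma]$ with positive multiplicities, so $\phi^*[\Sigma]\ne0$ in $H^4_{S^1}(\Delta^\circ)$. Since $\Delta$ can be taken arbitrarily small, $[\Sigma]$ does not vanish near $F$.
\end{proof}

\begin{proposition}\label{pp:quadruple}
Suppose a versal family contains a curve $C$ whose only singularity is a quadruple point. Then there is a point $F\in X$ over $C$ with the following properties:
\begin{enumerate}
\item near $F$, the scheme $X$ is normal and $X-X^\circ$ has codimension at least three;
\item $\ch_2(T_{X^\circ})$ does not vanish near $F$.
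\end{enumerate}
\end{proposition}
\begin{proof}
Let $D\subset C$ be the subscheme defined by the square of the maximal ideal of the singular point; it has length four. Add $n-4$ distinct smooth points to $D$, where $n\gg0$, and let $F$ be the image of the resulting subscheme under the Abel map $\Hilb^n(\cC/B)\to X$. Near the Gorenstein curve $C$, this map is smooth (\cite[Section 8]{AK}). Up to smooth factors, the germ $(X,F)$ is therefore isomorphic to $(\Hilb^4(\cC/B),D)$, compatibly with the planar loci. Both claims are insensitive to smooth factors.

The latter germ depends only on the induced deformation of the singularity. Again up to smooth factors, we may replace $B$ by a neighborhood of the given pair of quadrics in the space $W$ of pairs $(q_1,q_2)$ of polynomials on $\AAA^3$ of degree at most $d$, where $d\gg0$. The relative Hilbert scheme becomes
\[
H=\{(D',q_1,q_2)\in\Hilb^4(\AAA^3)\times W:\ q_1|_{D'}=q_2|_{D'}=0\}.
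\]
This is a vector bundle over $\Hilb^4(\AAA^3)$, and $\dim H=\dim W+4$. By a theorem of Katz \cite{Katz}, a neighborhood of $D$ in $\Hilb^4(\AAA^3)$ is isomorphic to $\AAA^3\times Y$, where $Y$ is the affine cone over $\Gr(2,6)$ in its Pl\"ucker embedding, and $D$ lies over the vertex. In particular, $H$ is normal at our point.

The non-planar curves have codimension five in $W$, because $q_1$, $q_2$, $dq_1$, and $dq_2$ must vanish at a common point. The Hilbert scheme of four points on a reduced space curve has dimension at most six. Indeed, for $j\le4$, the length $j$ subschemes of $\AAA^3$ supported at a given point form a family of dimension $2(j-1)$. Hence the non-planar locus has codimension at least $5+4-6=3$ in $H$. This proves (i).

Removing a subset of codimension three from a manifold does not change $H^4$. To prove (ii), it is thus enough to check that $\ch_2(T_Y)$ is non-zero on the link of the vertex, or equivalently on $Y-\{0\}$. This is a $\CC^\times$-bundle over the Grassmannian, and the Gysin sequence gives
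\[
H^4(Y-\{0\})=H^4(\Gr(2,6))/\QQ\,c_1(U)^2=\QQ\,c_2(U)\ne0,
\]
where $U$ is the tautological bundle of rank two. In $K$-theory, the tangent bundle of $\Gr(2,6)$ equals $6U^\vee-U^\vee\otimes U$. Since $c_1(U)$ vanishes on $Y-\{0\}$, we find
\[
\ch_2(T_{Y-\{0\}})=(6-4)\ch_2(U)=-2c_2(U)\ne0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:perfect}}

\begin{proof}[Proof of Theorem \ref{th:perfect}]
By Proposition~\ref{pp:anomaly}, $c_k\ne0$ for all large $k$. By Lemma~\ref{lm:generic}, either Proposition~\ref{pp:triple} or Proposition~\ref{pp:quadruple} applies to a curve of the family, and $B$ is smooth at this curve. Corollary~\ref{co:obstruction} shows that $\cE_k$ has no perfect extension near the corresponding point $F$.

If a coherent extension $K$ of $\oP$ were flat over the second factor, then $Rp_{2,*}(p_1^*\Theta^k\otimes K)$ would be a perfect extension of $\cE_k$.
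\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If all the curves are planar, then $\oP$ is a Poincar\'e complex by \cite{Ar2}.

Conversely, let $K$ be a Poincar\'e complex. By Corollary~\ref{co:embdim}, all singularities in the family have embedding dimension at most three. The autoequivalence of $D(X)$ defined by $K$ sends $\Theta^k$ to a perfect complex, and this complex restricts to $\cE_k$ on $X^\circ$. By Theorem~\ref{th:perfect}, every curve of the family is planar.
\end{proof}

\section{Other compactifications}

To prove Theorem~\ref{th:models}, we show that near a curve with a quadruple point there is at most one flat projective compactification.

\begin{lemma}\label{lm:dimension}
If the only singularity of $C$ is a quadruple point, then $\dim\oJ=g$.
\end{lemma}
\begin{proof}
The normalization $\tC$ has genus $g-4$. A sheaf $F\in\oJ$ generates a line bundle on $\tC$. After this line bundle is trivialized over $\tR$, the sheaf is determined by an $R$-submodule $M\subset\tR$ such that $\tR M=\tR$. It suffices to show that such submodules form a family of dimension at most four.

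By \eqref{eq:ring}, $M$ contains $t^2\tR$. Let $M_0$ be the image of $M$ in $\tR/t\tR=\CC^4$. A general vector $a\in M_0$ has no zero coordinates, and $M$ contains $taV$. The equation of the hyperplane $V$ has no zero coefficients, so non-proportional vectors $a$ give distinct hyperplanes $aV$. There are two cases. If $M\supset t\tR$, then $M$ is determined by the subspace $M_0\subset\CC^4$. Otherwise, $M_0$ is a line, and $M=uR$ for some $u\in\tR^\times/R^\times$. In both cases, there are at most four parameters.
\end{proof}

\begin{proposition}\label{pp:unique}
Suppose a versal family contains a curve $C$ whose only singularity is a quadruple point, and let $X'\to B$ be as in Theorem~\ref{th:models}. Then over a Zariski neighborhood of $C$, the identity of $X^\circ$ extends to an isomorphism between $X'$ and the normalization $X''$ of the closure of $X^\circ$ in $X$.
\end{proposition}
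\begin{proof}
Shrink $B$ so that it is smooth and connected, $B-B^\circ$ has codimension five, and all fibers of $X$ have dimension $g$ (Lemma~\ref{lm:dimension}). Then $X''-X^\circ$ has codimension at least two in $X''$. We may also assume that $\cC$ is smooth, since it is the total space of a versal family of local complete intersections.

Let $A'$ be a relatively ample line bundle on $X'$. The N\'eron--Severi group of the Jacobian of the generic curve of genus $g$ is generated by the theta divisor. So on the generic fiber we have $A'\simeq\Theta^m\otimes P_L$, where $m>0$ and $L$ is a line bundle of degree zero on the generic curve. As $\cC$ is smooth, $L$ extends to $\cC$ and defines a section of $\cJ$ over $B$.

The theta bundle is ample on the compactified Jacobian of any integral curve (\cite{Soucaris}), and $P_L$ is algebraically trivial on the fibers. Hence $\Theta^m\otimes P_L$ is relatively ample on $X$; let $A''$ be its pullback to $X''$. Since $X^\circ$ is smooth and flat over $B^\circ$ with integral fibers, the restrictions of $A'$ and $A''$ to $X^\circ$ differ by a line bundle from $B^\circ$. This line bundle extends to $B$, so we may assume that the restrictions agree.

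Let $j:B^\circ\to B$ be the embedding. For $n\gg0$, the direct image of $(A')^n$ on $B$ is locally free, so it equals $j_*\pi_*((A')^n|_{X^\circ})$. The direct image of $(A'')^n$ equals the same sheaf, because $X''$ is normal and $X''-X^\circ$ has codimension at least two. These identifications respect multiplication. Taking $\Proj$, we obtain $X'\simeq X''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:models}]
By Lemma~\ref{lm:generic}, the family contains a curve whose only singularity is a quadruple point. Let $B_1\subset B$ be the neighborhood given by Proposition~\ref{pp:unique}, and let $X'_1\subset X'$ be its preimage. We can pull $\Theta$ back from $X$ to $X'_1$. By Proposition~\ref{pp:quadruple}(i), the map $X'_1\to X$ is an isomorphism over a neighborhood of the point $F$. Proposition~\ref{pp:quadruple}(ii) and Corollary~\ref{co:obstruction} now show that, for $k\gg0$, the complex $\cE_k$ has no perfect extension to $X'_1$. As before, this rules out a flat extension of $\oP$.

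Suppose finally that $\oP$ extends to the kernel $K$ of an autoequivalence of $D(X')$. By \cite[Section 5.2]{TT}, the complex $\Theta^k\oplus\Theta^k[1]$ extends from $X'_1$ to a perfect complex on $X'$. The image of this extension under the equivalence is perfect. Over $B_1$, it contains $Rp_{2,*}(p_1^*\Theta^k\otimes K)$ as a direct summand. This summand is a perfect extension of $\cE_k$ to $X'_1$, a contradiction.
\end{proof}

\begin{remark*}
The argument does not apply to a triple point, where $\cC$ is singular. In the proof of Proposition~\ref{pp:triple}, the curves $C'_t$ are nodal for all $t$ and coincide with $C_t$ for $t\ne0$. Their fine compactified Jacobians give another extension of the family across $t=0$, and for this extension the duality holds by \cite{MRV}. Theorem~\ref{th:models} shows that no such replacement exists for a non-planar complete intersection.
\end{remark*}

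\end{document}
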